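\documentclass[11pt]{amsart}

\usepackage{enumerate}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Frac}{Frac}

\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\ZP}{\mathbb{Z}_p}
\newcommand{\QP}{\mathbb{Q}_p}
\newcommand{\CP}{\mathbb{C}_p}
\newcommand{\Qalg}{\mathbb{Q}_p^{\mathrm{alg}}}
\newcommand{\KG}{\mathcal{K}(\Gamma)}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[Integrable functions and $\ZP$-extensions]{On the functions integrable against distributions from $\ZP$-extensions of algebraic number fields}
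\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k_\infty/k$ be a $\ZP$-extension of a number field. All and Waller proved that the logarithms of norm coherent sequences in $k_\infty/k$, taken at a ramified prime, define distributions which integrate every $C^1$ function. We replace $C^1$ by the larger space $\W$ of continuous functions whose Volkenborn means converge uniformly over all residue classes, and we prove the converse: a continuous $\QP$-valued function is integrable against these distributions if and only if it lies in $\W$. In terms of Mahler coefficients, the condition $m|a_m|\to0$ is replaced by the optimal condition $p^{\rho(m)}|a_m|\to0$, where $\rho(m)$ is the length of the longest run of digits $p-1$ in $m$. When all embeddings above the prime are used, the converse holds over an algebraic extension of $\QP$ exactly when that extension is not deeply ramified. Over $\CP$, the integrable functions determine the local tower up to a finite base change and an unramified twist.
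\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$; we allow $p=2$. Let $\CP$ be the completion of $\Qalg$, with $|p|=1/p$ and $v_p(p)=1$, and let $\log_p$ be the Iwasawa logarithm. For a field $\QP\subseteq E\subseteq\Qalg$ we put $G_E=\Gal(\Qalg/E)$.

We begin with some classical theory. A \emph{distribution} is a finitely additive $\CP$-valued function $\nu$ on the compact open subsets of $\ZP$. A function $g:\ZP\to\CP$ is \emph{$\nu$-integrable} if the sums
\[ S_n(g,\nu)=\sum_{a=0}^{p^n-1}g(a)\,\nu(a+p^n\ZP) \]
converge, and their limit is then written $\int g\,\mathrm{d}\nu$. A bounded distribution integrates every continuous function. The Haar distribution $a+p^n\ZP\mapsto p^{-n}$, studied by Volkenborn \cite{V}, does not, but it integrates the space $C^1(\ZP)$ of continuously differentiable functions. This space consists of the Mahler series $\sum a_m\binom{x}{m}$ with $m|a_m|\to0$ (see \cite[\S\S53, 55]{Sc}).

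All and Waller \cite{AW} found an arithmetic supply of distributions with the same property. Let $k$ be a number field, let $k_\infty=\bigcup k_n$ be a $\ZP$-extension of $k$, and let $\gamma_0$ be a topological generator of $\Gamma=\Gal(k_\infty/k)$. Choose an embedding $\iota:k_\infty\to\Qalg$, and let $\mathfrak{p}$ be the prime of $k$ that it induces. We assume throughout that $\mathfrak{p}$ ramifies in $k_\infty$. (Otherwise $\log_p$ is bounded on $\iota(k_\infty^\times)$, and the distributions below integrate every continuous function.) A norm coherent sequence $(\ell_n)\in\varprojlim(k_n^\times\otimes_{\mathbb{Z}}\ZP)$ defines a distribution
\[ \lambda(a+p^n\ZP)=-\log_p\iota\big(\ell_n^{\gamma_0^a}\big), \]
where $\log_p\circ\,\iota$ is extended $\ZP$-linearly. These distributions form a module $\KG$ over $\Lambda=\ZP\llbracket T-1\rrbracket$, with $T$ acting as $\gamma_0$. It contains the module generated by the sequences in $\varprojlim k_n^\times$, which is the one denoted $\KG$ in \cite{AW}. We call a function \emph{$\KG$-integrable} if it is $\lambda$-integrable for every $\lambda\in\KG$.

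The main theorem of \cite{AW} states that, for odd $p$, these distributions integrate every function in $C^1(\ZP)$. It is proved by showing that they are Volkenborn distributions in the sense of Barbacioru \cite{B}, and it is used to interpolate Gauss sums by the Fourier transform
\[ \widehat{\lambda}(T)=\sum_{m=0}^\infty c_m(\lambda)(T-1)^m,\qquad c_m(\lambda)=\int\binom{x}{m}\,\mathrm{d}\lambda(x). \]
The underlying estimate is $|c_m(\lambda)|=O(m)$.

The purpose of this article is to find out which continuous functions are in fact $\KG$-integrable. For $r,s\ge0$ and $0\le a<p^r$, consider the mean
\[ M_{r,s}g(a)=\frac1{p^s}\sum_{t=0}^{p^s-1}g(a+p^rt). \]
Let $\W$ be the space of continuous functions $g:\ZP\to\CP$ for which $M_{r,s}g(a)$ converges as $s\to\infty$, \emph{uniformly in $r$ and $a$}. It is a Banach space for the norm $\|g\|_{\W}=\sup_{r,s,a}|M_{r,s}g(a)|$. Let $p^d$ be the number of primes of $k_\infty$ above $\mathfrak{p}$, and let $\lambda_b\in\KG$ denote the translate $U\mapsto\lambda(U+b)$ of $\lambda$. Our main result is the following.

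\begin{thm}
\leavevmode
\begin{enumerate}[\rm(a)]
\item Every $\lambda\in\KG$ integrates every $g\in\W$, and defines a bounded linear functional on $\W$.
\item The module $\KG$ is non-zero. If $\lambda$ is any non-zero element of it, then a continuous $g:\ZP\to\QP$ is integrable against $\lambda_0,\dots,\lambda_{p^d-1}$ if and only if $g\in\W$.
\item A continuous $g:\ZP\to\CP$ lies in $\W$ if and only if $h\circ g$ is $\KG$-integrable for every continuous $\QP$-linear map $h:\CP\to\QP$.
\end{enumerate}
\end{thm}

So for $\QP$-valued functions the answer depends neither on the number field nor on the tower, and if $\mathfrak{p}$ does not split then any one non-zero $\lambda$ decides it. By (c), among the spaces of continuous $\CP$-valued functions which, like $C^1(\ZP)$, are stable under the maps $h$, the space $\W$ is the largest for which the theorem of All and Waller holds.

To compare $\W$ with $C^1(\ZP)$, let $\rho(m)$ be the length of the longest block of consecutive digits equal to $p-1$ in the base $p$ expansion of $m$.

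\begin{thm}
\leavevmode
\begin{enumerate}[\rm(a)]
\item For each non-zero $\lambda\in\KG$ there is $C>0$ such that, for all $m\ge0$,
\[ C^{-1}p^{\rho(m)}\le\max\{1,|c_m(\lambda_0)|,\dots,|c_m(\lambda_{p^d-1})|\}\le Cp^{\rho(m)}. \]
\item Let $\varepsilon_m\ge0$ tend to $0$. All series $\sum a_m\binom xm$ with $a_m\in\CP$ and $|a_m|\le\varepsilon_m$ are $\KG$-integrable if and only if $p^{\rho(m)}\varepsilon_m\to0$.
\end{enumerate}
\end{thm}

We always have $p^{\rho(m)}\le m+1$. The proportion of $m<p^N$ with $\rho(m)\ge r$ is at most $Np^{-r}$, so $p^{\rho(m)}\le(\log m)^2$ on a set of density one. The series $\sum a_n\binom{x}{p^n}$ is $\KG$-integrable however slowly $a_n$ tends to $0$, so an integrable function need not satisfy any H\"older condition. On the other hand, the Lipschitz function $\sum_{n\ge1} p^n\binom{x}{p^n-1}$ is never $\KG$-integrable.

It is natural to ask whether part (b) of the main theorem holds for functions with values in a larger field. Here one should use all the embeddings of $k_\infty$ that induce $\mathfrak{p}$. They turn the sequence defining $\lambda$ into the distributions $\sigma\circ\lambda_b$ with $\sigma\in G_{\QP}$ and $0\le b<p^d$, which we call the \emph{conjugates} of $\lambda$. (If $k_{\mathfrak p}=\QP$, they all lie in $\KG$.) Following Coates and Greenberg \cite{CG}, an algebraic extension $L/\QP$ is \emph{deeply ramified} if the valuations of the differents of its finite subextensions are unbounded. Let $\widehat{L}$ be the closure of $L$ in $\CP$.

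\begin{thm}
Let $L/\QP$ be an algebraic extension and let $0\ne\lambda\in\KG$. The continuous functions $\ZP\to\widehat{L}$ integrable against all conjugates of $\lambda$ are exactly those in $\W$ if and only if $L$ is not deeply ramified.
\end{thm}

In particular, $\W$ does not contain every $\KG$-integrable continuous function with values in $\CP$. For these we have an exact criterion only in terms of the distributions themselves (Proposition \ref{criterion}(a)). We show in Theorem \ref{rigid} that no criterion independent of the tower can exist.

The positive part of the main theorem refines the method of \cite{B,AW}, which attaches to $\lambda$ the Lipschitz function $f(x)=\lim p^n\lambda(x+p^n\ZP)$. A multiplicative counterpart of this regularity is the super-H\"older property of the field of norms, due to Berger and Rozensztajn \cite{BR}. The converse rests on a new lower bound, Theorem \ref{lower}: for the purpose of estimating $\QP$-valued measures, the translates of $f$ are as good as the whole unit ball of Lipschitz functions. Its proof combines Tate's trace estimates \cite{T} with a linear form that is bounded on all logarithms in the tower.

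\section{Volkenborn Means}

In this section we express both integrability and membership in $\W$ through one sequence of finitely supported measures, and we compute the norms of the binomial polynomials in $\W$. No arithmetic is involved.

Let $R$ be the ring of bounded distributions under convolution. The Fourier transform identifies $R$ with the ring of power series in $T-1$ with bounded coefficients in $\CP$. The Dirac measure at $a$ becomes $T^a$, so polynomials are the measures supported on finitely many non-negative integers. We write $\widehat{\mu}(u)$ for the value of the series $\mu$ at $T=u$. The ring $R$ acts on continuous functions and on distributions by
\[ (\mu\cdot F)(y)=\int F(y+x)\,\mathrm{d}\mu(x),\qquad(\mu\cdot\nu)(U)=\int\nu(U+x)\,\mathrm{d}\mu(x). \]
This extends the action of $\Lambda$ on $\KG$, and $\lambda_b=T^b\cdot\lambda$. For any distribution $\nu$, put
\[ \|\nu\|=\sup_{r\ge0,\ a\in\ZP}p^{-r}|\nu(a+p^r\ZP)|. \]
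For a polynomial of degree less than $p^n$, the supremum is attained with $r\le n$. This is the usual norm of order one, and the first two parts of the next lemma are standard (see \cite{C}). Let $\len(j)$ be the least $r\ge0$ with $j<p^r$.

\begin{lemma}\label{norm}
Let $\mu=\sum b_j(T-1)^j\in R$.
\begin{enumerate}[\rm(a)]
\item Suppose $F_r$ is constant on the cosets of $p^r\ZP$ for each $r\geq 0$, with $\|F_0\|_\infty\le A$ and $\|F_r-F_{r-1}\|_\infty\le Ap^{-r}$. If $F$ is one of the $F_r$ or their limit, then $\|\mu\cdot F\|_\infty\le A\|\mu\|$.
\item We have $\|\mu\|=\sup_jp^{-\len(j)}|b_j|$.
\item If $\eta$ is a non-zero bounded distribution, then $\|\mu\cdot\eta\|\ge c\|\mu\|$ for a constant $c>0$ depending only on $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $H$ is constant on the cosets of $p^r\ZP$, then $\|\mu\cdot H\|_\infty\le p^r\|\mu\|\,\|H\|_\infty$. Applying this to $F_0$ and to each $F_r-F_{r-1}$ gives (a).

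For (b), let $F_r(x)=\binom{x_r}{j}$, where $x_r$ is the least non-negative residue of $x$ modulo $p^r$. For $1\le i\le j$ and $z\in\ZP$ we have $|\binom zi|\le|z/i|\le p^{\len(j)-1}|z|$. By Vandermonde's identity, (a) applies with $A=p^{\len(j)}$, so $|b_j|\le p^{\len(j)}\|\mu\|$. Conversely, the numbers $\mu(a+p^r\ZP)$ are the coefficients of $\mu$ modulo $T^{p^r}-1$. In $\mathbb{Z}[T]/(T^{p^r}-1)$ the element $(T-1)^{p^r}$ is divisible by $p$, so $(T-1)^j$ is divisible by $p^{\lfloor j/p^r\rfloor}$. The reverse inequality now follows from
\begin{equation}\label{digits}
r+\lfloor j/p^r\rfloor\ge\len(j).
\end{equation}

For (c), we use the multiplicative Gauss norms $|\mu|_r=\sup_j|b_j|p^{-j/p^r}$, which increase with $r\ge0$. By (b), \eqref{digits} and the choice $r=\len(j)$, we have
\[ p^{-1}\|\mu\|\le\sup_rp^{-r}|\mu|_r\le\|\mu\|. \]
Let $\check\eta(U)=\eta(-U)$. The reflection $U\mapsto-U$ preserves $\|\cdot\|$ and carries $\mu\cdot\eta$ to the product $\mu\check\eta$ in $R$. Hence
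\[ \|\mu\cdot\eta\|\ge\sup_rp^{-r}|\mu|_r|\check\eta|_r\ge p^{-1}|\check\eta|_0\|\mu\|.\qedhere \]
\end{proof}

\begin{definition}[Barbacioru]
A distribution $\nu$ is \emph{Volkenborn} if the numbers $|p\nu(a+p^{n+1}\ZP)-\nu(a+p^n\ZP)|$ have an upper bound $B$ independent of $a$ and $n$.
\end{definition}

We always take $B\ge|\nu(\ZP)|$. As in \cite[Lemma 2.2]{AW}, the functions $f_n(x)=p^n\nu(x+p^n\ZP)$ satisfy $\|f_{n+1}-f_n\|_\infty\le Bp^{-n}$. They therefore converge to a continuous function $f=f_\nu$, which we call the \emph{density} of $\nu$, and
\begin{equation}\label{rate}
\|f-f_n\|_\infty\le Bp^{-n}.
\end{equation}
By Lemma \ref{norm}(a),
\begin{equation}\label{upper}
\|\mu\cdot f_n\|_\infty\le pB\|\mu\|\quad\text{and}\quad\|\mu\cdot f\|_\infty\le pB\|\mu\|\qquad(\mu\in R).
\end{equation}
Note also that $\mu\cdot\nu$ is Volkenborn with density $\mu\cdot f$.

To a continuous function $g$ we attach the polynomials
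\[ \Theta_ng=\frac1{p^n}\sum_{a=0}^{p^n-1}g(a)T^a,\qquad
D_ng=\frac1{p^{n+1}}\sum_{a=0}^{p^n-1}\sum_{j=0}^{p-1}\big(g(a+jp^n)-g(a)\big)T^a. \]
Then $S_n(g,\nu)=(\Theta_ng\cdot f_n)(0)$. If $r+s=n$ and $0\le a<p^r$, then
\begin{equation}\label{means}
\begin{split}
p^r(\Theta_ng)(a+p^r\ZP)&=M_{r,s}g(a),\\
p^r(D_ng)(a+p^r\ZP)&=M_{r,s+1}g(a)-M_{r,s}g(a).
\end{split}
\end{equation}
In particular $\|g\|_{\W}=\sup_n\|\Theta_ng\|$. This is finite on $\W$, because the means converge uniformly and $|M_{r,s}g(a)|\le p^s\|g\|_\infty$. Taking $s=0$ shows that $\|g\|_\infty\le\|g\|_{\W}$. Since uniform convergence is preserved by uniform limits, $\W$ is complete.

\begin{proposition}\label{criterion}
Let $g:\ZP\to\CP$ be continuous, and let $\nu$ be a Volkenborn distribution with density $f$.
\begin{enumerate}[\rm(a)]
\item The function $g$ is $\nu$-integrable if and only if $(D_ng\cdot f)(0)\to0$.
\item The function $g$ lies in $\W$ if and only if $\|D_ng\|\to0$.
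\end{enumerate}
\end{proposition}
\begin{proof}
Let $w_n=\sup\{|g(x)-g(y)|:x\equiv y\bmod p^n\}$, so that $w_n\to0$. By additivity,
\[ S_{n+1}(g,\nu)-S_n(g,\nu)=\frac1{p^{n+1}}\sum_{a=0}^{p^n-1}\sum_{j=0}^{p-1}\big(g(a+jp^n)-g(a)\big)f_{n+1}(a+jp^n). \]
Both $f_{n+1}(a+jp^n)$ and $f(a)$ are within $Bp^{-n}$ of $f_n(a)$. So the right side differs from $(D_ng\cdot f)(0)$ by at most $pBw_n$. This proves (a).

Let $e_{r,s}=\max_a|M_{r,s+1}g(a)-M_{r,s}g(a)|$. Then $g\in\W$ means that $\sup_re_{r,s}\to0$ as $s\to\infty$, while $\|D_ng\|=\max_{r+s=n}e_{r,s}$ by \eqref{means}. Thus $\|D_ng\|\to0$ implies $g\in\W$. The converse holds because $e_{r,s}\le p^{s+1}w_{r+s}$ tends to $0$ as $r\to\infty$ for each fixed $s$.
\end{proof}

\begin{theorem}\label{suff}
A Volkenborn distribution $\nu$ integrates every $g\in\W$, and $|\int g\,\mathrm{d}\nu|\le pB\|g\|_{\W}$.
\end{theorem}
\begin{proof}
By \eqref{upper}, we have $|(D_ng\cdot f)(0)|\le pB\|D_ng\|$ and $|S_n(g,\nu)|\le pB\|\Theta_ng\|$. Now apply Proposition \ref{criterion}.
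\end{proof}

To use this theorem on Mahler series we need the norms of the binomial polynomials.

\begin{proposition}\label{binomial}
The function $\binom{\cdot}{m}$ lies in $\W$, and $\|\Theta_n\binom{\cdot}{m}\|=p^{\rho(m)}$ whenever $p^n>m$. Consequently $\|\binom{\cdot}{m}\|_{\W}=p^{\rho(m)}$, and $\sum a_m\binom{\cdot}{m}\in\W$ whenever $p^{\rho(m)}|a_m|\to0$. In particular $C^1(\ZP)\subset\W$.
\end{proposition}
\begin{proof}
For a fixed polynomial $P$, the coefficients of $P(a+p^rt)$ as a polynomial in $t$ are bounded independently of $a$ and $r$. Since $p^{-s}\sum_{t<p^s}t^i$ converges to the $i$-th Bernoulli number, $P\in\W$.

If $p^n\le m$, then $\Theta_n\binom{\cdot}{m}=0$. Let $p^n>m$. The image of the measure $\Theta_n\binom{\cdot}{m}$ under $x\mapsto p^n-1-x$ has the same norm, and its coefficient of $(T-1)^j$ is
\[ \frac1{p^n}\sum_{a=0}^{p^n-1}\binom am\binom{p^n-1-a}{j}=\frac1{p^n}\binom{p^n}{m+j+1}=\frac1{m+j+1}\binom{p^n-1}{m+j}. \]
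The last binomial coefficient is a $p$-adic unit if $m+j<p^n$, and is zero otherwise. By Lemma \ref{norm}(b), we must show that
\[ \max_{0\le j<p^n-m}\big(v_p(m+j+1)-\len(j)\big)=\rho(m). \]
Suppose $v=v_p(m+j+1)>\len(j)$. Then $m\equiv p^v-1-j\bmod p^v$, so the digits of $m$ in positions $\len(j),\dots,v-1$ all equal $p-1$. Thus the maximum is at most $\rho(m)$. Conversely, let a longest block begin in position $l$, taking $l=0$ if $\rho(m)=0$. Choose $0\le j<p^l$ so that the last $l$ digits of $m+j$ equal $p-1$. Then $m+j<p^n$, $\len(j)\le l$ and $v_p(m+j+1)\ge l+\rho(m)$.

The remaining assertions follow from the completeness of $\W$ and from $p^{\rho(m)}\le m+1$.
\end{proof}

Finally, the polynomials $D_ng$ can be prescribed along a sparse sequence.

\begin{lemma}\label{realize}
Let $L/\QP$ be algebraic and let $\theta_1,\theta_2,\ldots\in\widehat{L}[T]$. There are integers $n_1<n_2<\cdots$ and a continuous $g:\ZP\to\widehat{L}$ such that $D_{n_t}g=\theta_t$ for all $t$, and $D_ng=0$ for all other $n$.
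\end{lemma}
\begin{proof}
For $0\le a<p^n$, let $\chi_{n,a}$ be the characteristic function of $a+p^n+p^{n+1}\ZP$. It has period $p^{n+1}$ and vanishes at $0,\dots,p^n-1$, so $D_N\chi_{n,a}=0$ for $N\ne n$. Also $D_n\chi_{n,a}=p^{-n-1}T^a$. Write $\theta_t=\sum_a\theta_{t,a}T^a$, and let $n_t$ grow so fast that $\deg\theta_t<p^{n_t}$ and $\max_a|p^{n_t}\theta_{t,a}|\to0$. Then take $g=\sum_t\sum_ap^{n_t+1}\theta_{t,a}\chi_{n_t,a}$.
\end{proof}

\section{The module of Logarithmic Distributions}

In this section we show that the second inequality in \eqref{upper} can be reversed for a non-zero member of $\KG$, and we deduce the main theorem.

Let $K_n$ be the closure of $\iota(k_n)$ and let $K_\infty=\bigcup K_n$. Define $\kappa:G_{K_0}\to\ZP$ by $\sigma\circ\iota=\iota\circ\gamma_0^{\kappa(\sigma)}$. The image of $\kappa$ is $p^d\ZP$, and $G_{K_n}=\kappa^{-1}(p^n\ZP)$. Thus $K_0=K_d$, the extension $K_\infty/K_0$ is a $\ZP$-extension, and $K_\infty/K_n$ is totally ramified for large $n$. Every $\lambda\in\KG$ satisfies
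\begin{equation}\label{galois}
\sigma\big(\lambda(U)\big)=\lambda\big(U+\kappa(\sigma)\big)\qquad(\sigma\in G_{K_0}),
\end{equation}
and therefore
\begin{equation}\label{trace}
\lambda(a+p^r\ZP)=\Tr_{K_n/K_r}\lambda(a+p^n\ZP)\qquad(n\ge r\ge d).
\end{equation}
Put $\mcal{L}_n=\log_p(K_n^\times)$. This group contains $p^2\mcal{O}_{K_n}$ with finite index, so it is a $\ZP$-lattice in $K_n$. We have $\lambda(a+p^n\ZP)\in\mcal{L}_n$.

For finite extensions $E'/E/\QP$, let $\delta(E'/E)$ be the $v_p$-valuation of the different. The description of traces of ideals in \cite[III, \S3]{Se} gives, for $x\in E'$,
\begin{equation}\label{different}
p^{-\delta(E'/E)}|x|\le\max_{y\in\mcal{O}_{E'}}|\Tr_{E'/E}(xy)|\le p^{1-\delta(E'/E)}|x|.
\end{equation}
If $E'/E$ is abelian, the conductor-discriminant formula says that $\delta(E'/E)$ is the average of the $v_p$-valuations of the conductors of the characters of $\Gal(E'/E)$. The following lemma is due to Tate \cite[\S3.1]{T}. We recall the proof because both assertions will be needed.

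\begin{lemma}\label{tate}
There are constants $c_1,c_2$ such that, for large $j$, the conductor of a character of $\Gal(K_\infty/K_0)$ of order $p^j$ has valuation $j+c_1$, and such that
\[ \delta(K_n/K_0)=n+c_2+O(p^{-n}). \]
\end{lemma}
\begin{proof}
Let $e$ be the absolute ramification index of $K_0$, let $U^{(i)}$ be its higher unit groups, and let $\psi:K_0^\times\to\Gal(K_\infty/K_0)\simeq\ZP$ be the reciprocity map. The conductor exponent in question is the least $i=i_j$ with $\psi(U^{(i)})\subseteq p^j\ZP$. As the extension is ramified, no $\psi(U^{(i)})$ is zero, so $i_j\to\infty$. For $i>e/(p-1)$ we have $U^{(i+e)}=(U^{(i)})^p$. Hence $i_{j+1}=i_j+e$ for large $j$, which is the first assertion. The second follows by averaging, since there are $p^j-p^{j-1}$ characters of order $p^j$ and
$\sum_{j=1}^N(p^j-p^{j-1})j=Np^N-(p^N-1)/(p-1)$.
\end{proof}

For odd $p$, the next proposition is essentially \cite[Theorem 3.4]{AW}. We include a short proof that covers every $p$ and our definition of $\KG$.

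\begin{proposition}\label{volk}
Every $\lambda\in\KG$ is Volkenborn.
\end{proposition}
\begin{proof}
It suffices to treat large $n$. Let $\pi$ be a uniformizer of $K_{n+1}$ and let $1\ne\sigma\in\Gal(K_{n+1}/K_n)$. Then $(p-1)v_p(\sigma\pi-\pi)=\delta(K_{n+1}/K_n)$ tends to $1$ by Lemma \ref{tate}, while $v_p(\pi)\to0$. So $v_p(\pi^{\sigma-1}-1)\ge1/p$ for large $n$. Since $\mcal{O}_{K_{n+1}}=\mcal{O}_{K_n}[\pi]$, it follows that $v_p(x^{\sigma-1}-1)\ge1/p$ for all $x\in K_{n+1}^\times$. The logarithm is bounded on this disc, so $|z-\sigma z|$ is bounded independently of $n$ for $z\in\mcal{L}_{n+1}$. Taking $z=\lambda(a+p^{n+1}\ZP)$, we see from \eqref{trace} that $pz-\lambda(a+p^n\ZP)=\sum_\sigma(z-\sigma z)$ is bounded.
\end{proof}

The Haar distribution is also Volkenborn and satisfies \eqref{galois}, yet its density is killed by $T-1$. A lower bound must therefore use the fact that the values of $\lambda$ are logarithms. This is the role of the next lemma.

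\begin{lemma}\label{form}
Let $\mcal{L}=\bigcup\mcal{L}_n$ and let $0\ne z\in K_\infty$. There is a $\QP$-linear map $h:K_\infty\to\QP$ such that $h(z)\ne0$, $h(\mcal{L})\subseteq\ZP$, and $|h(y)|\le p^3|y|$ for all $y$.
\end{lemma}
\begin{proof}
We first show that $\mcal{L}\cap K_n$ is a lattice in $K_n$. Let $\tau$ be a topological generator of $\Gal(K_\infty/K_n)$, and let $\Omega$ be the group of roots of unity in $K_\infty$. Its prime-to-$p$ part is finite, because the residue field of $K_\infty$ is finite. If its $p$-part is infinite, then that part is divisible and $\tau$ acts on it by a $p$-adic unit other than $1$, so $\tau-1$ is surjective on it. In either case $\Omega/\Omega^{\tau-1}$ has finite order, say $w$.

Suppose $x\in K_\infty^\times$ and $\log_px\in K_n$. Then $x^{\tau-1}$ is a unit with logarithm zero, so it lies in $\Omega$. Thus $x^{w(\tau-1)}=\zeta^{\tau-1}$ for some $\zeta\in\Omega$, and $x^w/\zeta\in K_n^\times$. This gives $\mcal{L}_n\subseteq\mcal{L}\cap K_n\subseteq w^{-1}\mcal{L}_n$, as required.

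The quotient $(\mcal{L}\cap K_{n+1})/(\mcal{L}\cap K_n)$ is now finitely generated and torsion-free, so $\mcal{L}\cap K_n$ is a direct summand of $\mcal{L}\cap K_{n+1}$. Take $n$ with $z\in K_n$, and a linear form on $K_n$ that is integral on $\mcal{L}\cap K_n$ and non-zero at $z$. Extending it one layer at a time, we obtain $h$ with $h(\mcal{L})\subseteq\ZP$. The bound on $h$ follows from $p^2\mcal{O}_{K_\infty}\subseteq\mcal{L}$.
\end{proof}

\begin{theorem}\label{lower}
Let $0\ne\lambda\in\KG$ have density $f$. There is $c>0$ such that
\[ \max_{0\le b<p^d}|(\theta\cdot f)(b)|=\|\theta\cdot f\|_\infty\ge c\|\theta\|\qquad\text{for all }\theta\in\QP[T]. \]
\end{theorem}
\begin{proof}
Since $\theta$ has coefficients in $\QP$, the distribution $\nu=\theta\cdot\lambda$ satisfies \eqref{galois} and \eqref{trace}. Its density is $\theta\cdot f$. By \eqref{galois}, the function $|\theta\cdot f|$ is constant on the cosets of $p^d\ZP$, which gives the equality.

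By \eqref{trace}, \eqref{different} and Lemma \ref{tate}, there is a constant $C$, depending only on the tower, such that for $n\ge r\ge d$
\[ p^{-r}|\nu(a+p^r\ZP)|\le Cp^{-n}|\nu(a+p^n\ZP)|=C|(\theta\cdot f_n)(a)|. \]
Let $n\to\infty$. The cosets with $r<d$ are unions of cosets of $p^d\ZP$, so we get
\begin{equation}\label{recover}
\|\theta\cdot\lambda\|\le Cp^d\|\theta\cdot f\|_\infty.
\end{equation}

Now apply Lemma \ref{form} to a non-zero value $z$ of $\lambda$. Then $\eta=h\circ\lambda$ is a non-zero distribution with values in $\ZP$, and $\theta\cdot\eta=h\circ(\theta\cdot\lambda)$. Lemma \ref{norm}(c) gives $c'>0$, independent of $\theta$, with
\[ c'\|\theta\|\le\|\theta\cdot\eta\|\le p^3\|\theta\cdot\lambda\|. \]
Together with \eqref{recover}, this proves the theorem.
\end{proof}

It remains to see that there is always a distribution to which this applies.

\begin{proposition}\label{nonzero}
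The module $\KG$ is non-zero.
\end{proposition}
\begin{proof}
Let $H^i_n$ be the $i$-th continuous cohomology group, with coefficients in $\ZP(1)$, of the Galois group of the maximal extension of $k_n$ unramified outside $p$ and $\infty$. By Kummer theory $H^1_n=\mcal{O}_{k_n}[1/p]^\times\otimes\ZP$, and corestriction is the norm. Put $H^i_\infty=\varprojlim H^i_n$ and $\omega_n=\gamma_0^{p^n}-1$. We use two standard facts of Iwasawa cohomology (see \cite[\S\S4.2, 8.4]{N}): the $\Lambda$-module $H^2_\infty$ is finitely generated, and there are exact sequences of $\Lambda$-modules
\[ H^1_\infty\longrightarrow H^1_n\longrightarrow H^2_\infty[\omega_n], \]
where the last term is the kernel of $\omega_n$. These kernels increase with $n$, so they are constant from some $n=m$ on. Hence $\omega_mH^1_{m+1}$ lies in the image of $H^1_\infty$.

Archimedean places split completely in $k_\infty/k$, so the unit rank of $k_{m+1}$ exceeds that of $k_m$. Choose a unit $\epsilon$ of $k_{m+1}$ no positive power of which lies in $k_m$. The unit $\epsilon^{\omega_m}$ is not a root of unity, so its logarithm is non-zero. It is a term of a norm coherent sequence, and that sequence gives a non-zero $\lambda$.
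\end{proof}

\begin{proof}[Proof of the main theorem]
Part (a) follows from Proposition \ref{volk} and Theorem \ref{suff}.

For (b), we have $\KG\neq0$ by Proposition \ref{nonzero}. Let $\lambda\ne0$ have density $f$, and let the continuous function $g:\ZP\to\QP$ be integrable against $\lambda_0,\dots,\lambda_{p^d-1}$. The density of $\lambda_b$ is $T^b\cdot f$, so Proposition \ref{criterion}(a) gives $(D_ng\cdot f)(b)\to0$ for $0\le b<p^d$. By Theorem \ref{lower} we get $\|D_ng\|\to0$, that is, $g\in\W$. The other implication is contained in (a).

For (c), if $g\in\W$ then $h\circ g\in\W$, and (a) applies. Suppose $g\notin\W$. For each $n$, choose an element $z_n=p^r(D_ng)(a+p^r\ZP)$ with $|z_n|=\|D_ng\|$. Then $z_n\not\to0$. In a Banach space over $\QP$, every weakly convergent sequence converges in norm \cite[\S5.5]{PS}. So $h(z_n)\not\to0$ for some continuous $\QP$-linear $h:\CP\to\QP$. Since $\|D_n(h\circ g)\|\ge|h(z_n)|$, the function $h\circ g$ is not in $\W$. By (b) it is not $\KG$-integrable.
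\end{proof}

\begin{remark}
Proposition \ref{volk} and Theorem \ref{lower} use only \eqref{galois} and the inclusions $\lambda(a+p^n\ZP)\in\mcal{L}_n$. So they apply equally to distributions built from norm coherent sequences of local elements, and so does the resulting description of the integrable functions.
\end{remark}

\section{Applications}

In this section we apply the lower bound first to Fourier and Mahler coefficients, and then to functions with values in extensions of $\QP$. The first two results make up the second theorem of the introduction.

\begin{theorem}\label{fourier}
If $0\ne\lambda\in\KG$, then $\max\{1,|c_m(\lambda_0)|,\dots,|c_m(\lambda_{p^d-1})|\}$ lies between two positive constant multiples of $p^{\rho(m)}$. In particular, if $\mathfrak{p}$ does not split in $k_\infty$, then
\[ \min\{0,v_p(c_m(\lambda))\}=-\rho(m)+O(1). \]
\end{theorem}
\begin{proof}
The upper bound follows from Theorem \ref{suff} and Proposition \ref{binomial}. Let $p^n>m$ and $\theta=\Theta_n\binom{\cdot}{m}$. The coefficients of $\theta$ have absolute value at most $p^n$. By \eqref{rate}, the sum $S_n(\binom{\cdot}{m},\lambda_b)=(\theta\cdot f_n)(b)$ is therefore within $B$ of $(\theta\cdot f)(b)$. Theorem \ref{lower} and Proposition \ref{binomial} give
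\[ \max\Big\{B,\ \max_{0\le b<p^d}\big|S_n\big(\tbinom{\cdot}{m},\lambda_b\big)\big|\Big\}\ge c\|\theta\|=cp^{\rho(m)}. \]
Now let $n\to\infty$.
\end{proof}

\begin{theorem}\label{mahler}
If $p^{\rho(m)}|a_m|\to0$, then $\sum a_m\binom{\cdot}{m}$ is $\KG$-integrable. If $\varepsilon_m\ge0$ tends to $0$ but $p^{\rho(m)}\varepsilon_m$ does not, then there are $a_m\in\QP$ with $|a_m|\le\varepsilon_m$ for which $\sum a_m\binom{\cdot}{m}$ is not $\KG$-integrable.
\end{theorem}
\begin{proof}
The first assertion follows from Proposition \ref{binomial} and the main theorem. For the second, choose an integer $e$ and an infinite set $I$ with $p^{\rho(m)}\varepsilon_m\ge p^{-e}$ for $m\in I$. Then $\rho(m)\to\infty$ along $I$, and we may assume $\rho(m)\ge1$ on $I$. For $m\in I$ put $g_m=p^{\rho(m)+e}\binom{\cdot}{m}$ and $n=n(m)=\len(m)-1$.

The function $g_m$ vanishes at $0,\dots,p^n-1$. So $D_ng_m$ and $\Theta_{n+1}g_m$ agree on the cosets of $p^r\ZP$ for $r\le n$. We have $\|\Theta_{n+1}g_m\|=p^{-e}$, and the cosets with $r=n+1$ contribute at most $\|g_m\|_\infty<p^{-e}$ to this norm. Hence $\|D_{n(m)}g_m\|=p^{-e}$.

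Since each $g_m$ lies in $\W$, we can choose $m_1,m_2,\ldots\in I$ with $n(m_i)$ strictly increasing and $\|D_{n(m_i)}g_{m_j}\|<p^{-e}$ for $j<i$. For $j>i$ we have $D_{n(m_i)}g_{m_j}=0$. So $g=\sum g_{m_i}$ satisfies $\|D_{n(m_i)}g\|=p^{-e}$ for all $i$. Thus $g\notin\W$, and the main theorem applies.
\end{proof}

\begin{remark}
For the Lipschitz function $g=\sum_{n\ge1}p^n\binom{\cdot}{p^n-1}$ we have
\[ M_{0,s}g(0)=\sum_{n=1}^s\binom{p^s-1}{p^n-1}\equiv s\pmod p. \]
So $g\notin\W$, and $g$ is not $\KG$-integrable.
\end{remark}

We turn to larger fields of values. Theorems \ref{shallow} and \ref{deep} together give the third theorem of the introduction.

\begin{theorem}\label{shallow}
Suppose $L/\QP$ is not deeply ramified, and let $0\ne\lambda\in\KG$. A continuous $g:\ZP\to\widehat{L}$ is integrable against all conjugates of $\lambda$ if and only if $g\in\W$.
\end{theorem}
\begin{proof}
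The conjugates are Volkenborn, so they integrate $\W$. For the converse, we first show that $G_L\backslash G_{\QP}/G_{K_\infty}$ is finite. Let $\sigma\in G_{\QP}$ and $L'=\sigma^{-1}(L)K_0$. Since $\delta(EK_0/E)\le\delta(K_0/\QP)$ for every finite $E/\QP$, the field $L'$ is not deeply ramified. By Lemma \ref{tate} it does not contain $K_\infty$. So the image of $G_{L'}$ in $\Gal(K_\infty/K_0)\simeq\ZP$ has finite index. As $\sigma G_{L'}\subseteq G_L\sigma$, the coset $\sigma G_{K_0}$ meets finitely many double cosets. There are finitely many such cosets, and the claim follows.

Let $f$ be the density of $\lambda$, and let $\Sigma$ be a set of representatives for the double cosets. For $\theta\in\widehat{L}[T]$, the number $|(\theta\cdot\sigma f)(b)|$ depends only on $b$ and the double coset of $\sigma$. Let $N(\theta)$ be its maximum over $\sigma\in\Sigma$ and $0\le b<p^d$.

Suppose $\theta\in E[T]$, with $E\subseteq L$ finite over $\QP$. Apply \eqref{different} to a value of the measure $\theta$ at which $\|\theta\|$ is attained. We obtain $y\in\mcal{O}_E$ such that the coefficientwise trace $\theta'=\Tr_{E/\QP}(y\theta)$ satisfies $\|\theta'\|\ge p^{-\delta(E/\QP)}\|\theta\|$. For $\sigma\in G_{\QP}$ and $0\le b<p^d$,
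\[ |(\sigma(y\theta)\cdot f)(b)|=|y|\,|(\theta\cdot\sigma^{-1}f)(b)|\le N(\theta). \]
So Theorem \ref{lower} gives $c\|\theta'\|\le N(\theta)$. The numbers $\delta(E/\QP)$ are bounded, hence $\|\theta\|\le CN(\theta)$ for all $\theta\in L[T]$, with $C$ independent of $\theta$. By continuity in the coefficients, the same holds on $\widehat{L}[T]$.

If $g$ is integrable against all conjugates, then $N(D_ng)\to0$ by Proposition \ref{criterion}(a) and the finiteness of $\Sigma$. Thus $\|D_ng\|\to0$.
\end{proof}

For deeply ramified $L$ we construct a counterexample. It needs an estimate for Lagrange resolvents.

\begin{lemma}\label{resolvent}
There is a constant $C$, depending only on the tower, with the following property. If $m\ge d$, if $\tau$ generates $\Gal(K_{3m}/K_{2m})$, and if $\zeta^{p^m}=1$, then
\[ \Big|\frac1{p^m}\sum_{a=0}^{p^m-1}\zeta^a\tau^a(y)\Big|\le C|y|\qquad\text{for all }y\in K_{3m}. \]
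\end{lemma}
\begin{proof}
Let $K_j'$ be obtained from $K_j$ by adjoining the $p^m$-th roots of unity. Since $[K_0':K_0]\le p^m$, we have $K_0'\cap K_\infty\subseteq K_{2m}$. So $\tau$ extends to a generator of $\Gal(K'_{3m}/K'_{2m})$, which has order $p^m$.

The number $\delta(K_j'/K_0)$ is the average valuation of the conductor of $\chi\psi$, where $\chi$ and $\psi$ run through the characters of $\Gal(K_0'/K_0)$ and $\Gal(K_j/K_0)$. The conductor of $\chi$ divides $p^m$. So $\chi\psi$ and $\psi$ have the same conductor unless both conductors divide $p^m$. By Lemma \ref{tate}, this exception concerns $O(p^m)$ characters $\psi$. For $j\ge2m$ we get
\[ \delta(K_j'/K_0)-\delta(K_j/K_0)=O(mp^{m-j})=O(1), \]
and therefore $\delta(K'_{3m}/K'_{2m})=m+O(1)$.

By Hilbert's Theorem 90 there is a non-zero $z\in K'_{3m}$ with $\tau z=\zeta z$. Then $\sum_a\zeta^a\tau^a(y)=z^{-1}\Tr_{K'_{3m}/K'_{2m}}(zy)$, and \eqref{different} completes the proof.
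\end{proof}

The other ingredient is a monic polynomial of comparatively small degree that is small at every $p^m$-th root of unity. This idea comes from the work on the $p$-adic Fourier transform of Fresnel and de Mathan \cite{FM} and of Ophir and de Shalit \cite{OS}.

\begin{theorem}\label{deep}
Suppose $L/\QP$ is deeply ramified. There is a continuous function $g:\ZP\to\widehat{L}$, not in $\W$, which is integrable against every conjugate of every $\lambda\in\KG$, for all choices of $k_\infty/k$, $\gamma_0$ and $\iota$ at once.
\end{theorem}
\begin{proof}
For $t\ge1$ put $m=t+tp^t$ and $n=3m$. For a primitive $p^m$-th root of unity $\xi$, define
\[ Q_\xi(X)=\prod_{i=0}^{p^{m-t}-1}(X-\xi^i),\qquad P_\xi=\big(T^{p^{n-t}}-1\big)\,Q_\xi\big(T^{p^{2m}}\big). \]
The polynomial $P_\xi$ is monic of degree $2p^{n-t}$, with integral coefficients.

Let $b$ be an integer and let $0\le s<m-t$. Exactly $(p-1)p^{m-t-s-1}$ of the indices $i$ have $v_p(b-i)=s$, and for each of them $v_p(\xi^b-\xi^i)=1/((p-1)p^{m-s-1})$. Summing over $s$, we obtain
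\begin{equation}\label{small}
v_p\big(Q_\xi(\xi^b)\big)\ge(m-t)p^{-t}=t.
\end{equation}

Fix any tower and any $\lambda\in\KG$, with density $f$, and let $t$ be so large that $m\ge d$. The function $F=(T^{p^{n-t}}-1)\cdot f_n$ has period $p^n$ and values in $K_n$. Since $f_{n-t}$ has period $p^{n-t}$, \eqref{rate} gives $\|F\|_\infty\le Bp^{t-n}$. Choose $\tau$ with $\kappa(\tau)=p^{2m}$, and fix $x\in\ZP$. By \eqref{galois}, Fourier inversion on $\mathbb{Z}/p^m\mathbb{Z}$ and Lemma \ref{resolvent},
\[ F(x+ap^{2m})=\tau^a(F(x))=\sum_{\zeta^{p^m}=1}u_\zeta\zeta^a\qquad\text{with}\quad|u_\zeta|\le CBp^{t-n}. \]
So $(P_\xi\cdot f_n)(x)=\sum_\zeta u_\zeta Q_\xi(\zeta)$ has absolute value at most $CBp^{-n}$, by \eqref{small}. Using \eqref{rate} once more, we find $C'$, independent of $t$ and $\xi$, such that
\begin{equation}\label{kill}
\|P_\xi\cdot\sigma f\|_\infty=\|P_{\sigma^{-1}\xi}\cdot f\|_\infty\le C'p^{-n}\qquad(\sigma\in G_{\QP}).
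\end{equation}

Coates and Greenberg \cite[\S2]{CG} proved that in a finite extension of a deeply ramified field, the trace maps the maximal ideal onto the maximal ideal. So there is an integral $y\in L(\xi)$ with $\Tr_{L(\xi)/L}(y)=p$. Put
\[ \theta_t=p^{t-n}\Tr_{L(\xi)/L}(yP_\xi)\in L[T]. \]
This polynomial does not depend on the tower. Its degree is less than $p^{n-t+2}$ and its leading coefficient is $p^{t-n+1}$, so $\|\theta_t\|\ge p^{-3}$. On the other hand, \eqref{kill} gives $\|\theta_t\cdot\sigma f\|_\infty\le C'p^{-t}$. By Proposition \ref{criterion}, the function attached to $(\theta_t)$ by Lemma \ref{realize} has the required properties.
\end{proof}

We finish by showing that the class of integrable $\CP$-valued functions depends on the tower. Let $k'_\infty/k'$, $\gamma_0'$, $\iota'$ be a second set of data, again at a ramified prime, with associated objects $\Gamma'$, $K_n'$ and $\kappa'$. Put $E=K_0K_0'$.

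\begin{theorem}\label{rigid}
Let $0\ne\lambda'\in\mcal{K}(\Gamma')$, and suppose that every continuous $\KG$-integrable function $\ZP\to\CP$ is $\lambda'$-integrable. Then $\kappa=\kappa'$ on the inertia subgroup of $G_E$. In particular, $K_\infty$ and $K'_\infty$ generate the same field over the maximal unramified extension of $E$.
\end{theorem}
\begin{proof}
The inverse limit of the pro-$p$ completions of the groups $K_n^\times$ is finitely generated over the Iwasawa algebra of $\Gal(K_\infty/K_0)$ \cite[\S11.2]{NSW}. A member of $\KG$ is determined by the logarithms of the local norm coherent sequences $(\iota(\ell_n^{\gamma_0^b}))_{n\ge d}$ for $0\le b<p^d$. So $\KG$ is a subquotient of a sum of $p^d$ copies of that module, and it has finitely many generators $\nu_1,\dots,\nu_q$ over $\Lambda$.

For $\theta\in\CP[T]$ put $N(\theta)=\max_i\|\theta\cdot f_{\nu_i}\|_\infty$. Then $|(\theta\cdot f_\lambda)(0)|\le N(\theta)$ for all $\lambda\in\KG$. We claim that
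\[ |(\theta\cdot f_{\lambda'})(0)|\le CN(\theta) \]
for some constant $C$. If not, there are $\theta_t$ with $(\theta_t\cdot f_{\lambda'})(0)=1$ and $N(\theta_t)\to0$. Lemma \ref{realize} and Proposition \ref{criterion}(a) then produce a function contradicting the hypothesis.

Thus $(\theta\cdot f_{\nu_i})_i\mapsto(\theta\cdot f_{\lambda'})(0)$ is a well-defined bounded linear form on a subspace of $C(\ZP,\CP)^q$. This Banach space is of countable type, so bounded forms on its subspaces have bounded extensions \cite[\S4.2]{PS}. An extension is given by measures $\mu_1,\dots,\mu_q\in R$. Taking $\theta=T^a$ for all $a\ge0$ shows that $f_{\lambda'}=\sum\mu_i\cdot f_{\nu_i}$. The Volkenborn distribution $\lambda'-\sum\mu_i\cdot\nu_i$ therefore has density zero, and it is bounded by \eqref{rate}. If $\nu_0$ denotes the Dirac distribution at $0$, we have shown that
\begin{equation}\label{span}
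\lambda'\in R\cdot\nu_0+R\cdot\nu_1+\dots+R\cdot\nu_q.
\end{equation}

Next we check that $\lambda'$ is not $R$-torsion. For $\zeta^{p^n}=1$, the sum
\[ \sum_{a=0}^{p^n-1}\zeta^{-a}\lambda'(a+p^n\ZP) \]
does not depend on $n$. Let $Z$ be the set of $\zeta$ for which it is non-zero. By \eqref{galois}, $Z$ is stable under $G_E$. It is infinite, since otherwise some $T^{p^n}-1$ would kill $\lambda'$, contrary to Theorem \ref{lower}. Suppose $\mu\cdot\lambda'=0$, where $\mu\ne0$ is scaled to have integral coefficients. Then $\widehat{\mu}$ vanishes on $Z$. So for every finite $Z_0\subset Z\setminus\{1\}$, the series $\mu$ is divisible by $\prod_{\zeta\in Z_0}(T-\zeta)$ in $\mcal{O}_{\CP}\llbracket T-1\rrbracket$, and its first non-zero coefficient is divisible by $\prod_{\zeta\in Z_0}(1-\zeta)$. Each $G_E$-orbit in $Z_0$ contributes an element of the maximal ideal of $\mcal{O}_E$ to this product. As $Z$ contains infinitely many orbits, we have a contradiction.

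Let $\mcal{D}$ be the $R$-module of all distributions, and let $V=\Frac(R)\otimes_R\mcal{D}$. The group $G_E$ acts semilinearly on $V$, through its action on the values of distributions. An element $\sigma$ fixes $\nu_0$, multiplies $\nu_1,\dots,\nu_q$ by $T^{\kappa(\sigma)}$, and multiplies $\lambda'$ by $T^{\kappa'(\sigma)}$. By \eqref{span}, we can expand the non-zero vector $\lambda'$ in a linearly independent subset of $\{\nu_0,\dots,\nu_q\}$. A non-zero coordinate $\phi\in\Frac(R)$ then satisfies
\[ \sigma(\phi)=T^{\chi(\sigma)}\phi\qquad(\sigma\in G_E), \]
where $\chi$ is either $\kappa'$ or $\kappa'-\kappa$.

A non-zero element of $R$ has finitely many zeros in $1+p^2\ZP$. So we can evaluate $\phi$ at some $u\in1+p^2\ZP$ with $u\ne1$, and obtain $z\in\CP^\times$ with $\sigma(z)=u^{\chi(\sigma)}z$ for all $\sigma\in G_E$. By a theorem of Tate \cite[\S3.3, Theorem 2]{T}, such a $z$ can exist only if the character $u^\chi$ has finite image on inertia. Hence $\chi$ vanishes on inertia. Since $\kappa'$ does not, $\chi=\kappa'-\kappa$, and the theorem follows.
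\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} T. All and B. Waller, \emph{On a construction of $C^1(\mathbb{Z}_p)$ functionals from $\mathbb{Z}_p$-extensions of algebraic number fields}, arXiv:1410.1561.

\bibitem{B} C. Barbacioru, \emph{Generalization of the Volkenborn integral}, Ph.D. thesis, The Ohio State University, 2001.

\bibitem{BR} L. Berger and S. Rozensztajn, \emph{Super-H\"older vectors and the field of norms}, arXiv:2209.02572.

\bibitem{CG} J. Coates and R. Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. \textbf{124} (1996), 129--174.

\bibitem{C} P. Colmez, \emph{Fonctions d'une variable $p$-adique}, Ast\'erisque \textbf{330} (2010), 13--59.

\bibitem{FM} J. Fresnel and B. de Mathan, \emph{Transformation de Fourier $p$-adique}, Ast\'erisque \textbf{24--25} (1975), 139--155.

\bibitem{N} J. Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

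\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{OS} A. Ophir and E. de Shalit, \emph{$q$-binomials and non-continuity of the $p$-adic Fourier transform}, Q. J. Math. \textbf{67} (2016), 653--668.

\bibitem{PS} C. Perez-Garcia and W. H. Schikhof, \emph{Locally convex spaces over non-Archimedean valued fields}, Cambridge University Press, 2010.

\bibitem{Sc} W. H. Schikhof, \emph{Ultrametric calculus}, Cambridge University Press, 1984.

\bibitem{Se} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\bibitem{T} J. Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem{V} A. Volkenborn, \emph{On generalized $p$-adic integration}, Bull. Soc. Math. France, M\'em. \textbf{39--40} (1974), 375--384.

\end{thebibliography}

\end{document}
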